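\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf The limit laws of the connectivity threshold in Lipschitz domains}
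\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points in a region $A\subset\R^d$, $d\ge2$, and let $M$ be the least radius at which their geometric graph is $k$-connected, with $k$ fixed. Penrose and Yang found the limit law of $nM^d$, suitably centred, when $A$ has a $C^2$ boundary or is a convex polygon. We give a necessary and sufficient condition on a Lipschitz domain for their law to hold. It is met by every polygon and every $C^1$ convex body, but not by every $C^1$ domain. We find the limit law for every convex polytope in every dimension, and show that for $d\ge3$ some convex bodies have none. For each $(d,k)$ we then determine exactly which distributions occur as the limit in some Lipschitz domain. The same results hold for Poisson samples and for the largest $k$-nearest-neighbour link. They rest on an approximation with error $O((\log n)^{1-d})$ in Kolmogorov distance, which also covers non-uniform samples.
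\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

Fix integers $d\ge2$ and $k\ge1$. For finite $\cX\subset\R^d$, let $G(\cX,r)$ be the graph on $\cX$ in which distinct $x,y$ are adjacent when $\|x-y\|\le r$. Write $M_k(\cX)$ for the least $r$ at which this graph stays connected after the deletion of any set of fewer than $k$ vertices.

We study this threshold for random points in a \emph{Lipschitz domain}. By this we mean a non-empty compact connected $A\subset\R^d$ for which there are $\ell\ge1$ and $r_0>0$ with the following property. Within distance $r_0$ of any of its points, $A$ agrees, in suitable orthonormal coordinates, with the epigraph $\{(u,h):h\ge\phi(u)\}$ of an $\ell$-Lipschitz function $\phi:\R^{d-1}\to\R$. We call such a description a \emph{chart}. All convex bodies and all simple polygons are Lipschitz domains.

Let $\nu$ be a probability measure on $A$ whose density $f$ is continuous and positive on $A$. The \emph{uniform case} is that of constant $f$. Let $\cX_n$ consist of $n$ independent points with law $\nu$, and let $\cP_t$ be a Poisson process of intensity $t\nu$.

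In smooth domains the fluctuations of $M_k(\cX_n)$ were found by Penrose and Yang \cite{PY}. We answer three questions about the uniform case. For exactly which Lipschitz domains does their law hold? What replaces it in a convex polytope? Which limit laws are possible at all?

\subsection{Vertices of low degree}

Call a vertex \emph{$k$-isolated} if its degree is less than $k$. The \emph{largest $k$-nearest-neighbour link} $L_k(\cX)$ is the least $r$ at which $G(\cX,r)$ has no such vertex. We set both thresholds to zero if $\cX$ has at most $k+1$ points, so that always $L_k\le M_k$.

Let $B_r(x)$ be the closed ball of radius $r$ about $x$, and put $\psi(s):=e^{-s}\sum_{j<k}s^j/j!$. By the Mecke formula \cite[Chapter 4]{LP}, the mean number of $k$-isolated vertices of $G(\cP_t,r)$ is
\[
 I_t(r):=t\int_A\psi\big(t\nu(B_r(x))\big)\,\nu(dx).
\]
Write $|\cdot|$ for volume and $\theta=\theta_d$ for the volume of the unit ball in $\R^d$. Let $\cH$ be $(d-1)$-dimensional Hausdorff measure, and $|\partial A|:=\cH(\partial A)$. Throughout, $T_n$ denotes any one of $M_k(\cX_n)$, $M_k(\cP_n)$, $L_k(\cX_n)$, $L_k(\cP_n)$, and
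\[
 Z_n:=n\theta T_n^d/|A|.
\]

\subsection{Literature review}

Weak limits in the cube and the torus go back to Dette and Henze \cite{DH} and Penrose \cite{Pen97,Pen99,Pen}. The closest work to ours is \cite{PY}. Put $\sigma_A:=|\partial A|/|A|^{1-1/d}$ and
\[
 c_{d,k}:=\frac{\theta^{1-1/d}(2-2/d)^{k-2+1/d}\,2^{1-k}}{\theta_{d-1}(k-1)!}.
\]
Let $\alpha_n^*:=\log n$ if $(d,k)=(2,1)$, and $\alpha_n^*:=(2-2/d)\log n+(2k-4+2/d)\log\log n$ otherwise. Let
\[
 G_A(\beta):=\begin{cases}
 e^{-\beta}&\text{if }(d,k)=(2,1),\\
 e^{-\beta}+c_{2,2}\sigma_Ae^{-\beta/2}&\text{if }(d,k)=(2,2),\\
 c_{d,k}\sigma_Ae^{-\beta/2}&\text{otherwise.}
 \end{cases}
\]
In the uniform case, with $\partial A$ of class $C^2$ or $A$ a convex polygon, \cite[Theorem 1.1]{PY} gives
\begin{equation}\label{e:std}
 \lim_{n\to\infty}\PP[Z_n-\alpha_n^*\le\beta]=\exp(-G_A(\beta))
\end{equation}
for all $\beta\in\R$. We call this the \emph{standard law}. That theorem also gives correction terms at fixed $\beta$, and shows that $L_k=M_k$ with high probability; we do not revisit those two assertions. Polytopes with $d\ge3$, non-convex polygons and error bounds uniform in $\beta$ are left open there.

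For convex polytopes, Penrose, Yang and Higgs \cite{PYH} found the almost sure limit of $Z_n/\log n$. Coon, Dettmann and Georgiou \cite{CDG} developed formal expansions by corners, edges and faces for soft connection functions. The standard law for planar convex regions is stated in \cite[Theorem 1]{DXMZ}, where it is credited to earlier work. Theorem 2 of that preprint asserts a law for all convex regions in $\R^3$ involving only volume and surface area. That assertion is incompatible with \cite{PYH} and with Theorem \ref{t:poly} below.

\subsection{Main results}

Below, $c$ and $C$ are positive finite constants that may change at each appearance, $o$ is the origin, and $\oplus$ is Minkowski addition. We write $\asymp$ when a ratio lies between two such constants. Set
\[
 v_r(x):=\frac{|A|\,\nu(B_r(x))}{\theta r^d}.
\]
In the uniform case this is the fraction of $B_r(x)$ lying in $A$. Let $\Lambda(r):=r^{1-d}|\log r|^{k-1}$, except that $\Lambda(r):=r^{-1}|\log r|^{1/2}$ if $(d,k)=(2,1)$. Define
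\[
 J(r):=\int_{\partial A}\Lambda(r)^{1-2v_r(z)}\,\cH(dz).
\]

\begin{theorem}[Exact range of the standard law]\label{t:crit}
In the uniform case, every Lipschitz domain satisfies
\[
 \limsup_{n\to\infty}\PP[Z_n-\alpha_n^*\le\beta]\le\exp(-G_A(\beta)),\qquad\beta\in\R.
\]
Moreover, \eqref{e:std} holds for all $\beta$ if and only if it holds for one $\beta$, and this happens if and only if, as $r\downarrow0$,
\begin{equation}\label{e:crit}
 \begin{cases}
 J(r)\to|\partial A|&\text{if }(d,k)\ne(2,1),\\
 J(r)=o(|\log r|^{1/2})&\text{if }(d,k)=(2,1).
 \end{cases}
\end{equation}
\end{theorem}

The \emph{aperture} of a cone $\cC$ with apex $o$ is $|\cC\cap B_1(o)|/\theta$. Thus a half-space has aperture $1/2$.

\begin{corollary}\label{c:crit}
The standard law holds for a Lipschitz domain $A$ in each of the following cases.

(a) $A$ is convex and all its tangent cones have aperture greater than $(d-2)/(2d-2)$. This includes every $C^1$ convex body and every planar convex body.

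(b) $\partial A$ is $C^1$ and its unit normal has modulus of continuity $o(1/|\log r|)$.

(c) $A$ is a polygon, convex or not.

\noindent For $d\ge3$ the constant in (a) cannot be lowered. For $(d,k)\ne(2,1)$, the $o$ in (b) cannot be replaced by $O$. For every $(d,k)$ the standard law fails in some $C^1$ domain.
\end{corollary}

Next let $A$ be a convex polytope, and count $A$ among its own faces. For a face $\ph$, let $D_\ph$ be its dimension and $|\ph|$ its $D_\ph$-dimensional volume. Let $\cC_\ph$ be the tangent cone at a relative interior point, moved to the origin, and $a_\ph$ its aperture. Let $\cC_\ph^\perp$ be the set of vectors of $\cC_\ph$ orthogonal to $\ph$. Put
\[
 g_\ph:=\frac1\theta\int_{\cC_\ph\cap\partial B_1(o)}w\,\cH(dw),\qquad
 \gamma_\ph:=\int_{\cC_\ph^\perp}e^{-g_\ph\cdot y}\,dy,
\]
where the last integral is $(d-D_\ph)$-dimensional and $\gamma_A:=1$. Define
\[
 q:=\max_\ph\frac{D_\ph}{a_\ph},\qquad
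 q':=q\Big(1-\frac1d\Big)+\max_{\ph:\,D_\ph=qa_\ph}\frac{k-d}{a_\ph},
\]
and let $\Phi$ be the set of faces attaining both maxima.

\begin{theorem}[Convex polytopes]\label{t:poly}
In the uniform case, for every convex polytope and every $\beta\in\R$,
\[
 \lim_{n\to\infty}\PP\Big[Z_n-\frac qd\log n-q'\log\log n\le\beta\Big]
 =\exp\Big(-\sum_{\ph\in\Phi}c_\ph e^{-a_\ph\beta}\Big),
\]
where, with $D=D_\ph$,
\[
 c_\ph:=\frac{|\ph|\,\gamma_\ph\,a_\ph^{k-1}}{\theta\,(k-1)!}
 \Big(\frac{\theta}{|A|}\Big)^{D/d}\Big(\frac qd\Big)^{k-d+D-D/d}\in(0,\infty).
\]
\end{theorem}

\begin{theorem}[All limit laws]\label{t:class}
Consider the uniform case.

(i) A distribution function $F$ is the weak limit of $Z_n-\alpha_n$, for some Lipschitz domain and some constants $\alpha_n$, if and only if
\begin{equation}\label{e:F}
 F(\beta)=\exp\Big(-be^{-\beta}-\int e^{-a\beta}\mu(da)\Big),
\end{equation}
where $b\ge0$, $\mu$ is a finite measure with compact support in $(0,1/2]$, these are not both zero, and one of the following holds:
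\begin{itemize}
\item $b=0$;
\item $(d,k)=(2,1)$;
\item $(d,k)=(2,2)$, and either $\mu\{1/2\}>\frac\pi2\sqrt b$, or $\mu$ is a single atom of mass $\frac\pi2\sqrt b$ at $1/2$.
\end{itemize}

(ii) If $d\ge3$, there is a convex body for which $Z_n-\alpha_n$ has no weak limit, whatever the constants $\alpha_n$, and $Z_n/\log n$ does not converge in probability.
\end{theorem}

These results are deduced from the next theorem, in which $f$ need not be constant.

\begin{theorem}[General densities]\label{t:gen}
Let $A$ be a Lipschitz domain and $f$ continuous and positive on $A$.

(i) We have $\sup_{r>0}\big|\PP[T_n\le r]-e^{-I_n(r)}\big|=O((\log n)^{1-d})$.

(ii) There are constants $\alpha(n)\asymp\log n$ such that $Z_n-\alpha(n)$ is tight. If $Z_n-\alpha_n$ converges weakly for some constants $\alpha_n$, the limit has distribution function $\exp(-\int e^{-a\beta}\mu(da))$, with $\mu$ finite, non-zero and compactly supported in $(0,\infty)$.
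\end{theorem}

\begin{remark}
(i) In Theorem \ref{t:poly}, a tie in $D_\ph/a_\ph$ goes to the faces of highest dimension if $k<d$, and to those of lowest dimension if $k>d$. So the limit is Gumbel unless $k=d$. The two-component law of \cite{PY} at $(d,k)=(2,2)$ is the planar instance of this exception.

(ii) Suppose a convex polytope in $\R^3$ has smallest dihedral angle $\vartheta<\pi/2$. Then $\frac{\vartheta}{2\pi}Z_n-\frac13\log n-(k-\frac73)\log\log n$ has a Gumbel limit of scale 1.

(iii) The measure in \eqref{e:F} may be continuous, so a limit law need not be a finite product of Gumbel distribution functions.
\end{remark}

Here is an informal explanation. With $\la=n\theta r^d/|A|$, a vertex at $x$ is $k$-isolated with probability about $e^{-\la v_r(x)}$. Since $\la\asymp|\log r|$, deviations of $v_r$ from $1/2$ of order $1/|\log r|$ already change the contribution of the boundary. These deviations have mean nearly zero, so convexity of the exponential suggests that they can only increase it. In the other direction, a conical tip of aperture $a$ contributes a multiple of $e^{-a\beta}$, and tips of many sizes can be superposed to produce \eqref{e:F}.

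Section 2 contains the geometry. Sections 3 and 4 give the probabilistic estimates, from which Section 5 derives Theorem \ref{t:gen}. Sections 6, 7 and 8 prove Theorems \ref{t:crit}, \ref{t:poly} and \ref{t:class} respectively.

\section{Geometrical preliminaries}

The epigraph $E$ of an $\ell$-Lipschitz function contains $x+\Gamma$ for each $x\in E$, where $\Gamma:=\{(u,h):h\ge\ell\|u\|\}$. Hence
\begin{equation}\label{e:ann}
 \nu(B_s(x)\setminus B_r(x))\asymp s^d-r^d,\qquad x\in A,\quad 0\le r<s\le r_0.
\end{equation}
In particular $c\le v_r\le C$ on $A$ for $r\le r_0$. We call the last coordinate in a chart the height, and write $e_d$ for its unit vector.

\begin{lemma}\label{l:pair}
There is $c_1>0$ with the following property. If $r\le r_0/3$, $x,y\in A$ and $\|x-y\|\le2r$, then
\begin{equation}\label{e:asc}
 \nu(B_r(y)\setminus B_r(x))\ge c_1r^{d-1}\|x-y\|,
\end{equation}
possibly after interchanging $x$ and $y$.
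\end{lemma}

\begin{proof}
Work in one chart, with $y\ne x$ at least as high as $x$, and let $e:=(y-x)/\|y-x\|$. All unit vectors $w$ in a cap of fixed size about the direction of $e_d+e/(4\ell)$ lie in $\Gamma$ and satisfy $w\cdot e\ge1/(16\ell)$. For such $w$ and $r-\|x-y\|/(16\ell)<s\le r$, we have $y+sw\in A\cap B_r(y)$ and
\[
 \|y+sw-x\|\ge s+w\cdot(y-x)>r.
\]
Integrate in polar coordinates about $y$.
\end{proof}

An ordered pair $(x,y)$ satisfying \eqref{e:asc} will be called \emph{ascending}. The next lemma takes the place of \cite[Lemma 2.5]{PY}, which needs a $C^2$ boundary.

\begin{lemma}\label{l:iso}
Given $\eps\in(0,1]$, there is $c_2=c_2(d,\ell,\eps)>0$ with the following property. Let $E$ be the epigraph of an $\ell$-Lipschitz function, let $K\subset E$ be compact with $\diam K\ge\eps s>0$, and let $x$ be a lowest point of $K$. Then $H:=E\cap(K\oplus B_s(o))\setminus K$ satisfies
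\[
 |H|\ge|E\cap B_s(x)|+c_2s^d.
\]
\end{lemma}

\begin{proof}
Take $s=1$ and $x=o$, and write $B:=B_1(o)$. For $u\in\R^{d-1}$, let $g(u)$ be the length of $H$ on the vertical line through $u$, minus the length of $E\cap B$ on that line.

Suppose the line meets $K$. On it, $H$ contains the part of $E\cap B$ of negative height, and also the open unit segment just above the highest point of $K$ on the line. Therefore
\[
 g(u)\ge1-\sqrt{(1-\|u\|^2)_+}\ge\min(\|u\|^2/2,1).
\]

Choose $y\in K$ with $\|y\|\ge\eps/2$. On a line that misses $K$, the set $H$ contains $E\cap(B\cup B_1(y))$. So $g(u)$ is then at least the length of $E\cap B_1(y)\setminus B$ on the line.

Since $y$ has non-negative height, $\|y+e_d\|^2\ge1+\eps^2/4$. Thus, for a small $\eta=\eta(\ell,\eps)>0$, the ball $B_\eta(y+(1-\eta)e_d)$ lies in $(y+\Gamma)\cap B_1(y)\setminus B$. Combining the two cases, $g\ge0$ everywhere, and $g(u)\ge\min(\|u\|^2/2,\eta)$ on a ball of radius $\eta/2$ in $\R^{d-1}$. Integrate over $u$.
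\end{proof}

For the rest of this section take the uniform case, and put $\delta_r:=\frac12-v_r$. In a chart, write $z=z(u)=(u,\phi(u))$ and $\omega(z):=(1+\|\nabla\phi(u)\|^2)^{-1/2}$, so that $du=\omega\,d\cH$. Let $[s]_t$ be the truncation of $s$ to $[-t,t]$. Integration along vertical lines gives
\begin{equation}\label{e:graph}
 \delta_r(z+he_d)=\frac1{\theta r^d}\int_{\|w\|<r}\big[\phi(u+w)-\phi(u)-h\big]_{\sqrt{r^2-\|w\|^2}}\,dw .
\end{equation}
At $h=0$ this is a nonlocal mean curvature. The antisymmetry used in (iii) below is familiar in that subject; see \cite{MRT} for background.

\begin{lemma}\label{l:graph}
The following hold in a chart as $r\downarrow0$, with $x=z+he_d$ and $h\ge0$.

(i) We have $0\le\partial_hv_r(x)\le C/r$. If $h\le r/2$ or $v_r(x)\le3/4$, then $\partial_hv_r(x)\ge c/r$.

(ii) For almost every $z$, we have $\delta_r(z)\to0$, and $r\,\partial_hv_r(x)\to\theta_{d-1}\omega(z)/\theta$ as $r$ and $h/r$ tend to zero.

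(iii) If $\chi$ is Lipschitz and compactly supported in the base of the chart, then $\int\chi(u)\delta_r(z(u))\,du=O(r)$.
\end{lemma}

\begin{proof}
By \eqref{e:graph}, $\theta r^d\partial_hv_r(x)$ is, for almost every $h$, the area of the vertical projection of $\partial A\cap B_r(x)$; derivatives are understood in this sense. Either condition in (i) forces $\dist(x,\partial A)\le(3/4)^{1/d}r$, and then this projection contains a ball of radius $cr$. This gives (i).

Part (ii) holds wherever $\phi$ is differentiable, by comparison with the tangent plane. By Rademacher's theorem this is almost everywhere.

For (iii), put $u'=u+w$. At $h=0$ the integrand in \eqref{e:graph} is antisymmetric in $(u,u')$ and bounded by $r$. We may therefore replace $\chi(u)$ by $(\chi(u)-\chi(u'))/2=O(r)$, which gives the bound $O(r^{-d}\cdot r\cdot r\cdot r^{d-1})$.
\end{proof}

\section{Poisson approximation}

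The number $\psi(s)$ is the probability that a Poisson variable of mean $s$ is less than $k$. It is decreasing in $s$, and
\begin{equation}\label{e:psi}
 \psi(s+s')\le\psi(s)\psi(s'),\qquad e^{-s}\le\psi(s)\le Ce^{-s/2},\qquad 0\le-\psi'/\psi\le1 .
\end{equation}
As $s\to\infty$, we have $-\psi'(s)/\psi(s)\to1$ and $\psi(s)\sim s^{k-1}e^{-s}/(k-1)!$.

In this section and the next, $f$ is general, $n$ is large, and all bounds are uniform over those $r$ for which
\begin{equation}\label{e:range}
 (\log n)^{-d}\le I_n(r)\le\log n .
\end{equation}
By \eqref{e:ann} and \eqref{e:psi}, this implies $nr^d\asymp\log n$. Put
\[
 t:=n-n^{3/4},\qquad \cP:=\cP_t,\qquad I:=I_t(r),\qquad p(x):=\psi(t\nu(B_r(x))).
\]
Then $p(x)\le n^{-c}$ on $A$, and $I=I_n(r)(1+O(n^{-1/4}\log n))$. Let $W$ be the number of $k$-isolated vertices of $G(\cP,r)$. Rescaling $y-x$ shows that
\begin{equation}\label{e:key}
 t\int\psi\big(\tfrac12c_1tr^{d-1}\|y-x\|\big)\,\nu(dy)\le Ct(tr^{d-1})^{-d}\le C(\log n)^{1-d}.
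\end{equation}
The next proof is a generating-function form of the usual local dependence argument; compare \cite[Theorem 6.7]{Pen} and \cite[Section 3]{PY}.

\begin{proposition}\label{p:po}
We have $|\PP[W=0]-e^{-I}|\le C(\log n)^{1-d}$.
\end{proposition}

\begin{proof}
Let $E_x:=\{\cP(B_r(x))<k\}$. Let $W_x$ count the $k$-isolated vertices outside $B_{2r}(x)$. This variable is independent of $E_x$, and is unchanged when $x$ is added to $\cP$. Let $R_x$ count the $k$-isolated vertices of $\cP\cup\{x\}$ in $B_{2r}(x)\setminus\{x\}$. For $g(s):=\EE[(1-s)^W]$, $0\le s\le1$, the Mecke formula gives
\[
 g'(s)=-t\int\EE\big[\1_{E_x}(1-s)^{W_x+R_x}\big]\,\nu(dx).
\]
The expectation differs from $p(x)g(s)$ by at most $\EE[\1_{E_x}R_x]+p(x)\EE[W-W_x]$. Hence
\[
 |g'(s)+Ig(s)|\le t^2\iint_{\|x-y\|\le2r}\big(\PP[E_x\cap E_y]+p(x)p(y)\big)\,\nu(dx)\nu(dy).
\]
By symmetry and Lemma \ref{l:pair}, we may restrict to ascending pairs at the cost of a factor 2. For these, both terms are at most $p(x)\psi(c_1tr^{d-1}\|x-y\|)$. So \eqref{e:key} gives $|g'+Ig|\le CI(\log n)^{1-d}$. Multiply by $e^{-I(1-s)}$ and integrate over $[0,1]$, using $g(0)=1$ and $g(1)=\PP[W=0]$.
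\end{proof}

\section{Relating connectivity to minimum degree}

An \emph{island} of $\cX$ is a non-empty $\cY\subset\cX$ such that fewer than $k$ points of $\cX\setminus\cY$ lie within distance $r$ of $\cY$. We treat three ranges of diameter separately, as in \cite{Pen99,PY}. The use of a farthest pair in the first range and of a grid in the second also follows those papers.

Let $\cQ$ be a Poisson process of intensity $2n^{3/4}\nu$, independent of $\cP$. Our estimates apply simultaneously to all sets between $\cP$ and $\cP\cup\cQ$.

\subsection{Small islands}

Fix $\eps\in(0,1/2]$ so small that $\nu(B_s(x))\le\frac12c_1r^{d-1}s$ whenever $s\le\eps r$. An island is \emph{small} if its diameter is at most $\eps r$. The one-point islands are exactly the $k$-isolated vertices.

\begin{lemma}\label{l:small}
(i) The probability that $W=0$ and $\cP$ has a small island is $O((\log n)^{1-d})$.

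(ii) With probability $1-O(n^{-c})$, every $\cX$ with $\cP\subset\cX\subset\cP\cup\cQ$ has the same small islands as $\cP$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be ascending with $\|x-y\|\le\eps r$, allowing $x=y$. Put
\[
 D_{xy}:=(B_r(x)\cup B_r(y))\setminus B_{\|x-y\|}(x),
\]
and call $(x,y)$ a \emph{witness} if $\cP(D_{xy})<k$. By \eqref{e:asc}, \eqref{e:psi} and the choice of $\eps$, this has probability at most
\begin{equation}\label{e:wit}
 p(x)\,\psi\big(\tfrac12c_1tr^{d-1}\|x-y\|\big).
\end{equation}
Every small island of a set $\cX$ with $\cP\subset\cX\subset A$ contains a witness. Indeed, take two of its points realising its diameter, in ascending order. All points of $\cX\cap D_{xy}$ are then outside the island and within distance $r$ of it.

(i) If $W=0$, any witness in $\cP$ has $x\ne y$. The event that $(x,y)$ is a witness is determined inside $B_{2r}(x)$. It is therefore independent of the event that there is no $k$-isolated vertex outside $B_{3r}(x)$. The latter event is unaffected by adding $x$ and $y$, and has probability at most $\PP[W=0]+Ctr^dn^{-c}$. By the Mecke formula, \eqref{e:wit}, \eqref{e:key} and Proposition \ref{p:po}, the probability in (i) is at most
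\[
 CI(\log n)^{1-d}\big(e^{-I}+(\log n)^{1-d}\big).
\]
This is $O((\log n)^{1-d})$ because $I\le2\log n$.

(ii) By the same formulae, the expected number of witnesses $(x,y)$ in $\cP\cup\cQ$ for which $\cQ$ meets $B_{2r}(x)$ is at most $CI(n^{-1/4}+n^{3/4}r^d)=O(n^{-c})$. Suppose there is none. Then $\cX$ and $\cP$ agree within distance $r$ of any small island of either set, so their small islands coincide.
\end{proof}

\subsection{Islands of medium size}

\begin{lemma}\label{l:med}
Fix $\rho>\eps$. With probability $1-O(n^{-c})$, no finite $\cX$ with $\cP\subset\cX\subset A$ has an island with diameter in $(\eps r,\rho r]$.
\end{lemma}

\begin{proof}
Tile $\R^d$ by closed cubes of diameter $\eta r$, where $\eta$ is a small constant, and let $s:=(1-\eta)r$. Given such an island $\cY$, let $K$ be the intersection of $A$ with the union of the cubes meeting $\cY$. Every point of $H_K:=A\cap(K\oplus B_s(o))\setminus K$ is outside $\cY$ and within distance $r$ of it. So $\cP(H_K)<k$.

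Now fix a set $K$ that could arise in this way. Lemma \ref{l:iso}, applied in a chart containing $K\oplus B_r(o)$, gives $x_K\in K$ with $|H_K|\ge|A\cap B_s(x_K)|+c_2s^d$. Here $c_2$ does not depend on $\eta$. For small enough $\eta$ it follows that
\[
 |H_K|\ge|A\cap B_r(z)|+c_2r^d/2\qquad\text{for all }z\in A\cap B_{\eta r}(x_K).
\]
By uniform continuity of $f$, we get $\nu(H_K)\ge\nu(B_r(z))+cr^d$ for these $z$ and large $n$. Apply \eqref{e:psi} and average over $z$, noting that $t\nu(B_{\eta r}(x_K))\ge1$. This yields
\[
 \PP[\cP(H_K)<k]\le n^{-c}\,t\int_{B_r(x_K)}p(z)\,\nu(dz).
\]
Each $z$ lies in $B_r(x_K)$ for boundedly many $K$, since these sets are built from cubes within distance $(\rho+3)r$ of $z$. So the sum over $K$ is at most $Cn^{-c}I$.
\end{proof}

\subsection{Large components}

\begin{lemma}\label{l:large}
There is $\rho\ge2$ such that the following holds with probability $1-O(1/n)$. For every finite $\cX$ with $\cP\subset\cX\subset A$, and every set $S$ of fewer than $k$ points, $G(\cX\setminus S,r)$ has at most one component of diameter greater than $\rho r$.
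\end{lemma}

\begin{proof}
Each point of $A$ has a neighbourhood in $A$ that is a bi-Lipschitz image of $[0,1]^d$. At the boundary, use the map $(u,h)\mapsto(u,\phi(u)+h)$ on a small cube. Choose finitely many such images $A_j$ whose relative interiors cover $A$. We identify subsets of $[0,1]^d$ with their images in $A_j$.

Divide $[0,1]^d$ into equal \emph{boxes} of side $\asymp r$. Take them large enough that, along an edge with both ends in $A_j$, each coordinate of the box index changes by at most 1. Divide each box into a fixed number of equal cells, so small that the images of two touching cells have a union of diameter at most $r$.

Call a box \emph{bad} if one of its cells holds fewer than $k$ points of $\cP$. Boxes are bad independently, each with probability at most $n^{-c}$. A \emph{block} is a cube of $(m+2)^d$ boxes, where $m$ is a large constant. With probability $1-O(1/n)$, no block in any $A_j$ has more than $m$ bad boxes. Assume this from now on.

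A \emph{slab} of a block consists of its boxes with a given value of one coordinate. It is \emph{clean} if it has no bad box. Among any $m+1$ parallel slabs of a block, one is clean. Slabs of a block in different directions meet, and blocks differing by a unit shift share $m+1$ slabs. Hence the union of all clean slabs is connected, and it meets every block. Each of its cells retains a point of $\cX\setminus S$. So all the vertices in this union belong to one component $\cO_j$, which comes within $Cr$ of every point of $A_j$.

Consider a path with vertices in $A_j$ and diameter at least $\rho r/2$. If $\rho$ is large, some box coordinate takes $m+1$ values along it. Up to the first time this happens, the path stays in one block and visits $m+1$ parallel slabs. So it meets a clean slab, and lies in $\cO_j$.

A component of diameter greater than $\rho r$ contains, starting from any of its vertices $x$, a path of diameter at least $\rho r/2$ inside $B_{\rho r}(x)$. For small $r$, the set $A\cap B_{\rho r}(x)$ lies in some $A_j$, and the component is then $\cO_j$. If the relative interiors of $A_i$ and $A_j$ share a point, apply this to a vertex of $\cO_i$ near that point to get $\cO_i=\cO_j$. Since $A$ is connected, all the $\cO_j$ coincide.
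\end{proof}

\section{Proof of Theorem \ref{t:gen}}

\subsection{Proof of part (i)}

First let $r$ satisfy \eqref{e:range}, and let $\cX$ be $\cX_n$ or $\cP_n$. Take $\cP$, $\cX$ and $\cP\cup\cQ$ to be initial segments of one independent sample, as in \cite{Pen}. By Chebyshev's inequality, $\cP\subset\cX\subset\cP\cup\cQ$ and $\cX$ has at least $k+2$ points, with probability $1-O(n^{-1/2})$. Assume this, together with the events of Lemmas \ref{l:small}(ii), \ref{l:med} and \ref{l:large}.

If $W>0$, then $\cX$ has a $k$-isolated vertex, so $r<L_k(\cX)\le M_k(\cX)$.

If $\cP$ has no small island, then all islands of $\cX$ have diameter greater than $\rho r$. When $S$ has fewer than $k$ points, each component of $G(\cX\setminus S,r)$ is an island of $\cX$, so there is only one. Thus $L_k(\cX)\le M_k(\cX)\le r$.

The remaining case has probability $O((\log n)^{1-d})$ by Lemma \ref{l:small}(i). Proposition \ref{p:po} now gives the required bound throughout \eqref{e:range}.

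Both $\PP[T_n\le r]$ and $e^{-I_n(r)}$ are non-decreasing in $r$, and $I_n$ is continuous. At the two ends of \eqref{e:range}, both functions are within $O((\log n)^{1-d})$ of 0 and 1 respectively. The bound therefore holds for all $r$. \qed

\subsection{Proof of part (ii)}

Put $\la:=n\theta r^d/|A|$, so that $n\nu(B_r(x))=\la v_r(x)$. Let $\alpha(n)\asymp\log n$ be the value of $\la$ at which $I_n(r)=1$. Let $G_n(y)$ be the value of $I_n(r)$ at $\la=\alpha(n)+y$. By \eqref{e:ann} and the limit $-\psi'/\psi\to1$,
\begin{equation}\label{e:bilip}
 \log G_n(y)-\log G_n(y')\asymp y'-y,\qquad -\alpha(n)/2\le y<y'\le\alpha(n)/2 .
\end{equation}
Together with part (i), this proves tightness.

Suppose $Z_n-\alpha_n$ converges weakly. Then $\alpha_n-\alpha(n)$ is bounded. By part (i), \eqref{e:bilip} and the Arzel\`a--Ascoli theorem, $G_n(\cdot+\alpha_n-\alpha(n))$ converges locally uniformly to a function $G$ such that $-\log G$ is increasing and bi-Lipschitz. As $G_n(0)=1$, the difference $\alpha_n-\alpha(n)$ converges. The classes of laws in Theorems \ref{t:gen}(ii) and \ref{t:class}(i) are invariant under translation. So we may take $\alpha_n=\alpha(n)$, and then $G_n\to G$.

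At fixed $r$, the mean $I_n(r)$ is nearly a Laplace transform as a function of $n$. The function $G$, however, describes a change of $r$ at fixed $n$. We must pass from one to the other without assuming any regularity of $\alpha(n)$.

With $\la=\alpha(n)+y$, let $m_{n,y}$ be the image of the measure $n\psi(\la v_r)\,d\nu$ under $v_r$. It has mass $G_n(y)$ and is carried by a fixed compact subset of $(0,\infty)$. The following proposition completes the proof.

\begin{proposition}\label{p:rigid}
Suppose $G_n\to G$. Along some subsequence, $m_{n,y}$ converges weakly for each $y$ to a measure $m_y$, and
\begin{equation}\label{e:rigid}
 G(y+h(x))=\int e^{-ax}m_y(da),\qquad x,y\in\R,
\end{equation}
where $h$ is increasing, Lipschitz and concave, with $h(0)=0$ and $h(1)\ge1$.

Let $\kappa\in[1,\infty)$ be the limiting slope of $h$ at $-\infty$. If a compact set $\Sigma$ carries every $m_y$, then $G(x)=\int e^{-ax/\kappa}m(da)$ for some probability measure $m$ on $\Sigma$.
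\end{proposition}

\begin{proof}
For $x\in\R$, put $n_x:=\lceil n(1+x/\alpha(n))\rceil$ and $h_n(x):=x+\alpha(n)-\alpha(n_x)$. Replacing $n$ by $n_x$ at fixed $r$ changes $\la=\alpha(n)+y$ to $\la+x+o(1)$. Computing $I_{n_x}(r)$ in two ways gives
\begin{equation}\label{e:two}
 G_{n_x}\big(y+h_n(x)+o(1)\big)=(1+o(1))\int e^{-ax}m_{n,y}(da).
\end{equation}

We claim that $\limsup h_n(1)\ge1$. Otherwise $\alpha(n_1)\ge\alpha(n)+c$ for all large $n$. After $j$ iterations of $n\mapsto n_1$, the value of $\alpha$ would be at least $cj$, while $\log n$ would have grown by only $O(\sum_{i\le j}1/i)$. This contradicts $\alpha(n)=O(\log n)$.

Choose a subsequence on which $\liminf h_n(1)\ge1$ and $m_{n,0}\to m_0$. By \eqref{e:two} with $y=0$,
\[
 h_n(x)\to h(x):=G^{-1}\Big(\int e^{-ax}m_0(da)\Big).
\]
This function is increasing and Lipschitz, with $h(0)=0$ and $h(1)\ge1$. For general $y$, \eqref{e:two} now shows that the Laplace transforms of $m_{n,y}$ converge. This gives the limits $m_y$ and \eqref{e:rigid}.

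Let $g:=-\log G$. Laplace transforms are log-convex, so $x\mapsto g(y+h(x))$ is concave for every $y$. Since $g$ is Lipschitz and tends to $+\infty$, for each fixed $u$ we have
\[
 \frac1{g(Y)}\int_0^Y\big(g(y+u)-g(y)\big)\,dy=\frac{ug(Y)+O(1)}{g(Y)}\to u\qquad(Y\to\infty).
\]
Taking $u=h(x)$ exhibits $h$ as a pointwise limit of concave functions. So $h$ is concave, and $\kappa\ge h(1)\ge1$.

Finally, \eqref{e:rigid} gives
\[
 G\big(h(x'+x)-h(x')\big)=\int e^{-ax}\,e^{-ax'}m_{-h(x')}(da).
\]
The measures $e^{-ax'}m_{-h(x')}(da)$ are carried by $\Sigma$ and have mass $G(0)=1$. Let $x'\to-\infty$ along a sequence on which they converge, to $m$ say. Then $G(\kappa x)=\int e^{-ax}m(da)$.
\end{proof}

\section{Proof of Theorem \ref{t:crit} and Corollary \ref{c:crit}}

From here on $f$ is constant. With $\la=n\theta r^d/|A|$ we have $I_n(r)=I[r,\la]$, where
\[
 I[r,\la]:=\frac{\la}{\theta r^d}\int_A\psi(\la v_r(x))\,dx .
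\]
The \emph{contribution} of a subset of $A$ is this expression with the integral restricted to that subset. The \emph{layer} is the set of points of $A$ within distance $r$ of $\partial A$; its volume is $O(r)$. The rest of $A$ contributes $(1+O(r))\Theta_0$, where
\[
 \Theta_0:=\frac{|A|\la\psi(\la)}{\theta r^d}=n\psi(\la).
\]
The corresponding quantity for unit area of flat boundary is
\[
 \Theta:=\frac{\psi(\la/2)}{\theta_{d-1}r^{d-1}} .
\]

\subsection{The boundary layer}

In the next two lemmas, $(r,\la)$ runs through a sequence with $r\to0$, $\la\to\infty$ and $\la r\to0$. Write $g:=\la\delta_r$ on $\partial A$. A \emph{weight} is a sequence of functions $w$ on $\partial A$ with $c\le w\le C$ and $w\to1$ almost everywhere.

\begin{lemma}\label{l:layer}
(i) The layer contributes $\Theta\int_{\partial A}we^g\,d\cH$ for some weight $w$.

(ii) For $\eps>0$, the part of the layer where $v_r\ge\frac12-\eps$ contributes at least $\Theta\int_{\{\delta_r\le\eps\}}we^g\,d\cH$.

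(iii) If $g\to0$ almost everywhere, the part of the layer where $v_r\ge\frac12-\frac1\la$ contributes $(1+o(1))\Theta|\partial A|$.
\end{lemma}

\begin{proof}
Take finitely many smooth functions $\chi_j\ge0$, each supported well inside a chart, whose sum is 1 near $\partial A$. In the $j$th chart write $x=z+(rs/\la)e_d$ with $z\in\partial A$ and $s\ge0$. Then $dx=(r/\la)\omega_j(z)\,\cH(dz)\,ds$. The point $x$ is in the layer if $s\le\la$, and only if $s\le C\la$. The identity in (i) holds with
\[
 w(z):=\sum_j\frac{\theta_{d-1}\omega_j(z)}{\theta}\int_0^\infty\chi_j(x)\1\{x\text{ in the layer}\}\,
 \frac{\psi(\la v_r(x))}{\psi(\la/2)e^{g(z)}}\,ds .
\]
Uniformly in $x$, the last fraction is
\[
 (1+o(1))\,(2v_r(x))^{k-1}\exp\big(-\la(v_r(x)-v_r(z))\big).
\]
By Lemma \ref{l:graph}(i), $\la(v_r(x)-v_r(z))\asymp s$ for $s\le C\la$. Hence $c\le w\le C$. By Lemma \ref{l:graph}(ii), for almost every $z$ and each $s$ the fraction tends to $\exp(-\theta_{d-1}\omega_j(z)s/\theta)$. Dominated convergence gives $w(z)\to\sum_j\chi_j(z)=1$, proving (i).

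Part (ii) follows because $v_r(x)$ is non-decreasing in $s$.

For (iii), restrict the $s$-integrals to $v_r(x)\ge\frac12-\frac1\la$. If $g(z)\le1$ this changes nothing, so the restricted version of $we^g$ tends to 1 almost everywhere. It is also uniformly bounded. Indeed, its integrand is at most $Ce^{-\la(v_r(x)-1/2)}$. The quantity $\la(v_r(x)-\frac12)$ is at least $-1$ on the range of integration, and grows at rate at least $c$ while $v_r(x)\le3/4$. So the integral is at most $C+C\la e^{-\la/4}$. Apply bounded convergence.
\end{proof}

\begin{lemma}\label{l:jensen}
For any weight $w$, we have $\liminf\int we^g\,d\cH\ge|\partial A|$. Also, $\int we^g\,d\cH\to|\partial A|$ if and only if $e^g\to1$ in $L^1(\partial A)$.

If $\int e^g\,d\cH$ is bounded, the lower bound also holds for the integrals over any sets $Y$ with $\cH(\partial A\setminus Y)\to0$.
\end{lemma}

\begin{proof}
Along a subsequence where $\int e^g\,d\cH\to\infty$, the lower bound is trivial and both convergence statements fail. So we may assume this integral is bounded.

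Fix $K\ge1$. Then $g_K:=\max(g,-K)$ is bounded in $L^2$. For non-negative $\chi$ as in Lemma \ref{l:graph}(iii),
\[
 \liminf\int\chi g_K\,du\ge\lim\int\chi g\,du=0 .
\]
By approximation in $L^2$, the inequality $\liminf\int\chi g_K\,du\ge0$ extends to all bounded measurable $\chi\ge0$ supported in the base of the chart. Taking $\chi=\chi_j/\omega_j$ and summing gives $\liminf\int g_K\,d\cH\ge0$. Since $w\1_Y\to1$ in $L^2$, also $\liminf\int_Ywg_K\,d\cH\ge0$.

Now use the pointwise bound
\[
 e^g\ge e^{g_K}-e^{-K}\ge1+g_K+\tfrac13\min(g^2,1)-e^{-K}.
\]
As $K$ is arbitrary, we obtain
\[
 \int_Ywe^g\,d\cH\ge|\partial A|+c\int_{\partial A}\min(g^2,1)\,d\cH-o(1).
\]
This proves the lower bounds.

If $\int we^g\,d\cH\to|\partial A|$, the same inequality shows that $g\to0$ in measure. Scheff\'e's lemma then gives $we^g\to1$ in $L^1$, and hence $e^g\to1$ in $L^1$. The converse is immediate.
\end{proof}

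\begin{proof}[Proof of Theorem \ref{t:crit}]
Fix $\beta$. Take $\la=\alpha_n^*+\beta$, and let $r=r_n$ be the corresponding radius. By Theorem \ref{t:gen}(i) it suffices to study
\[
 I_n(r)=(1+o(1))\Theta_0+\Theta\int we^g\,d\cH .
\]
Substitution shows that $\Theta_0\to e^{-\beta}$ if $d=2$ and $k\le2$, and $\Theta_0\to0$ otherwise. It also shows that $\Theta|\partial A|\to c_{d,k}\sigma_Ae^{-\beta/2}$ if $(d,k)\ne(2,1)$, and $\Theta\asymp|\log r|^{-1/2}$ if $(d,k)=(2,1)$. Lemma \ref{l:jensen} gives $\liminf I_n(r)\ge G_A(\beta)$, which is the first assertion.

In all cases $\Lambda(r)\asymp e^{\la/2}$. So $w':=(\Lambda(r)e^{-\la/2})^{2\delta_r}$ is a weight, and $J(r)=\int w'e^g\,d\cH$. The criterion of Lemma \ref{l:jensen} does not depend on the weight, and $\int we^g\,d\cH\asymp J(r)$. Thus $I_n(r_n)\to G_A(\beta)$ if and only if \eqref{e:crit} holds along $(r_n)$.

Finally, $r_{n+1}/r_n=1+O(1/n)$. For $r$ between these two radii, $v_r=v_{r_n}+O(1/n)$ uniformly, and so $J(r)/J(r_n)\to1$. Hence \eqref{e:crit} along $(r_n)$ is equivalent to \eqref{e:crit} itself, which does not involve $\beta$.
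\end{proof}

\subsection{Proof of Corollary \ref{c:crit}}

(a) By convexity, $\delta_r\ge0$ on $\partial A$. Lemma \ref{l:graph}(iii) therefore gives $\int\delta_r\,d\cH=O(r)$. As $r\downarrow0$, the continuous functions $v_r(z)$ increase to the aperture of the tangent cone at $z$. By compactness, there is $\eps>0$ such that $2\delta_r\le1/(d-1)-2\eps$ on $\partial A$ for small $r$. So $\Lambda(r)^{2\delta_r}\le r^{\eps-1}$, and
\[
 0\le J(r)-|\partial A|\le2r^{\eps-1}\log\Lambda(r)\int\delta_r\,d\cH\to0 .
\]

(b) At $h=0$, the integral in \eqref{e:graph} vanishes for affine $\phi$. Comparing $\phi$ with its tangent plane gives $\sup_{\partial A}|\delta_r|=o(1/|\log r|)$. Hence $J(r)\to|\partial A|$.

(c) Here $\delta_r=0$ on $\partial A$ except on a set of length $O(r)$. Since $v_r\ge c$, that set adds at most $Cr\Lambda(r)^{1-c}\to0$ to $J(r)$.

For the sharpness of (a), intersect two balls so that the tangent cones along the ridge have aperture $a<(d-2)/(2d-2)$. The boundary points within $\eps r$ of the ridge have area at least $c\eps r$ and satisfy $v_r\le a+C\eps$. Since $(d-1)(1-2a)>1$, a small fixed $\eps$ gives $J(r)\to\infty$.

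For the remaining assertions, let $r_j:=\exp(-2^j)$, let $\eps_j$ be either $2^{-j}$ or $2^{-j/2}$, and put
\[
 \phi(u):=\sum_{j\ge1}\eps_jr_j\cos(u_1/r_j).
\]
This function is $C^1$. For $r_{j+1}\le r\le r_j$, the modulus of continuity of $\nabla\phi$ at $r$ is at most $\sum_{i\le j}\eps_ir/r_i+2\sum_{i>j}\eps_i=O(\eps_j)$. For the first choice of $\eps_j$, this is $O(1/|\log r|)$. Multiply $\phi$ by a smooth cutoff and insert its graph into a flat side of a large smooth domain.

Take $r=r_j$, and take $u$ where the cutoff equals 1, with $u_1/r$ within $\eta$ of an odd multiple of $\pi$. For $\|w\|\le r$, the terms with $i\ne j$ are affine in $w$ up to $o(\eps_jr)$. So, for a vector $\xi$ of bounded length,
\[
 \phi(u+w)-\phi(u)=\xi\cdot w+\eps_jr\big(1-\cos(w_1/r)+O(\eta)+o(1)\big).
\]
The truncation in \eqref{e:graph} is monotone and 1-Lipschitz, and is inactive for $\|w\|\le cr$. Hence $\delta_r\ge(c-C\eta-o(1))\eps_j$ at these points. With $\eta$ small and fixed, $\delta_{r_j}\ge c\eps_j$ on a set of area bounded away from zero.

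If $\eps_j=2^{-j}$, Lemma \ref{l:jensen} with $\la=2\log\Lambda(r_j)$ and $w=1$ shows that $J(r_j)\not\to|\partial A|$. If $\eps_j=2^{-j/2}$, then $J(r_j)\ge c\exp(c|\log r_j|^{1/2})$, and \eqref{e:crit} fails for $(d,k)=(2,1)$ as well. \qed

\section{Proof of Theorem \ref{t:poly}}

Take $\la=(q/d)\log n+q'\log\log n+\beta$, with $r$ the corresponding radius. We use Hoffman's bound \cite{Hof} in the following form: for intersecting polytopes $F$ and $F'$, there is $C$ such that $\dist(x,F\cap F')\le C(\dist(x,F)+\dist(x,F'))$ for all $x$. Fix $C\ge1$ that serves for all intersecting pairs of faces of $A$. Put $K_d:=1$ and $K_{D-1}:=C(K_D+1)$.

Assign each $x\in A$ to a face $\ph$ of least dimension such that $\dist(x,\ph)\le K_{D_\ph}r$, breaking ties in a fixed order. For small $r$, every facet $F$ meeting $B_r(x)$ then contains $\ph$. Otherwise $F\cap\ph$ would be a face of lower dimension within $K_{D_\ph-1}r$ of $x$. So in $B_r(x)$ the polytope agrees with its tangent cone along $\ph$. Writing $x=z+ry$, with $z$ in the affine hull of $\ph$ and $y\in\cC_\ph^\perp$, we have
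\[
 v_r(x)=V(y):=|\cC_\ph\cap B_1(y)|/\theta .
\]

Let $F$ now range over the facets of $\cC_\ph$, with inward unit normals $e_F$. Then $\nabla V(y)=\theta^{-1}\sum_F\cH(F\cap B_1(y))e_F$, which is continuous in $y$. By the divergence theorem, $\nabla V(o)=g_\ph$. For non-zero $y\in\cC_\ph^\perp$, the numbers $e_F\cdot y$ are non-negative and not all zero. Thus $g_\ph\cdot y\ge c\|y\|$, and $\gamma_\ph<\infty$.

Also $V(sy)$ is non-decreasing in $s\ge0$, because the sets $\cC_\ph-sy$ increase. Hence $V(y)\ge a_\ph+c\min(\|y\|,1)$ on $\cC_\ph^\perp$. Rescaling $y$ by $\la$ and using dominated convergence, we get for any fixed $K>0$
\[
 \int_{\cC_\ph^\perp\cap B_K(o)}\psi(\la V(y))\,dy\sim\gamma_\ph\la^{D_\ph-d}\psi(a_\ph\la).
\]

Every point assigned to $\ph$ has $\|y\|\le K_0$ and $\dist(z,\ph)\le K_0r$. Conversely, for small $r$, all points with $\|y\|\le1$ and $z$ in a fixed compact subset of the relative interior of $\ph$ are assigned to $\ph$. So, with $D=D_\ph$ and $a=a_\ph$, the contribution of $\ph$ is asymptotic to
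\[
 \frac{|\ph|\gamma_\ph a^{k-1}}{\theta(k-1)!}\,r^{-D}\la^{k-d+D}e^{-a\la}
 \sim c_\ph e^{-a\beta}\,n^{(D-qa)/d}(\log n)^{k-d+D-D/d-aq'} .
\]
By the definitions of $q$ and $q'$, this tends to $c_\ph e^{-a\beta}$ if $\ph\in\Phi$, and to zero otherwise. Sum over the faces and apply Theorem \ref{t:gen}(i). \qed

\section{Proof of Theorem \ref{t:class}}

\subsection{Necessity in part (i)}

As in Section 5.2, we may assume $G_n\to G=-\log F$. Work along the subsequence of Proposition \ref{p:rigid}, with $\la=\alpha(n)+y$ for fixed $y$.

Since $I_n(r)$ is bounded, Lemmas \ref{l:layer} and \ref{l:jensen} give $\Theta=O(1)$. By \eqref{e:psi}, the part of the layer where $v_r\ge\frac12+\eps$ contributes $O(\Theta\la\psi(\eps\la))\to0$. Pass to a further subsequence on which $n\psi(\alpha(n))$ converges, to $b$ say. Then $m_y$ is the sum of an atom $be^{-y}$ at 1 and a measure $\mu_y$ on $[c,1/2]$, the latter coming from the layer. Thus
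\begin{equation}\label{e:split}
 G(y+h(x))=be^{-x-y}+\int_{[c,1/2]}e^{-ax}\mu_y(da).
\end{equation}
If $b=0$, Proposition \ref{p:rigid} with $\Sigma=[c,1/2]$ gives \eqref{e:F} with $b=0$, since $\kappa\ge1$.

Suppose $b>0$. As $\Theta_0\asymp\Theta^2r^{d-2}\la^{2-k}$, we must have $d=2$ and $k\le2$. Let $x\to-\infty$. By \eqref{e:split}, $G(\kappa+h(x))\sim be^{-x-\kappa}$ and $G(h(x+1))\sim be^{-x-1}$. The two left sides are asymptotically equal, because $h(x+1)-h(x)\to\kappa$ and $\log G$ is Lipschitz. So $\kappa=1$.

Concavity and $h(1)\ge1$ now force $h(x)=x$ for $x\le1$. As $y$ is arbitrary, \eqref{e:split} shows that $G$ is real analytic. Taking $y=0$ gives \eqref{e:F} with $\mu=\mu_0$, first for $\beta\le1$ and then for all $\beta$.

It remains to consider $(d,k)=(2,2)$ with $b>0$. At $y=0$ we have $\Theta_0\sim16|A|\Theta^2/\pi$, so $\Theta|\partial A|\to\sigma_A\sqrt{\pi b}/4$. In particular $\int e^g\,d\cH$ is bounded. Apply Lemma \ref{l:layer}(ii), and Lemma \ref{l:jensen} with $Y=\{\delta_r\le\eps\}$. They give $\mu_0[\frac12-\eps,\frac12]\ge\sigma_A\sqrt{\pi b}/4$ for every $\eps>0$. Hence
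\[
 \mu_0\{1/2\}\ge\sigma_A\sqrt{\pi b}/4 .
\]
By the isoperimetric inequality, $\sigma_A>2\sqrt\pi$ unless $A$ is a disc, and then $\mu_0\{1/2\}>\frac\pi2\sqrt b$. For a disc the standard law holds. Its translates are exactly the laws in which $\mu$ is a single atom $\frac\pi2\sqrt b$ at $1/2$. This proves necessity, and also realises those exceptional laws.

\subsection{Sufficiency in part (i)}

We attach small cones to a flat part of a convex body. Let $\mu$ be a finite measure carried by $[2a_1,1/2]$, where $a_1>0$. For $a\in[a_1,1/2)$, let $\cC_a:=\{(u,h):h\ge\tau_a\|u\|\}$ be the circular cone of aperture $a$; then $\tau_a\asymp\frac12-a$. Put
\[
 V_a(x):=\frac{|\cC_a\cap B_1(x)|}{\theta},\qquad
 U(a,\la):=\frac\la\theta\int_{\cC_a\cap B_1(o)}\psi(\la V_a(x))\,dx .
\]

\begin{lemma}\label{l:cone}
Uniformly in $a\in[a_1,1/2)$ and $x\in\cC_a$,
\begin{gather}
 a+c(\tfrac12-a)\min(\|x\|,1)\le V_a(x)\le a+C\|x\|,\label{e:V1}\\
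 V_a(x)\ge\tfrac12-C/\|x\|.\label{e:V2}
\end{gather}
Uniformly in $a$ as $\la\to\infty$,
\begin{equation}\label{e:U}
 \la^{-C}\le e^{a\la}U(a,\la)\le\la^C,\qquad \partial_\la\log U(a,\la)=-a+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{e:V1} is clear. Since $V_a$ increases along rays of $\cC_a$, it suffices to prove the lower bound for $\|x\|\le\eta$, where $\eta$ is a small constant. Write $x=(u,h)$, so that $h\ge c\tau_a\|x\|$. The vectors $w$ with $\|w+u\|\le\|w\|\le4\eta$ fill a set of area at least $c$. Above each of them, the segment of heights $[\tau_a\|w\|-h,\tau_a\|w\|)$ lies in $B_1(o)\cap(\cC_a-x)\setminus\cC_a$. As $\cC_a\subset\cC_a-x$, this proves \eqref{e:V1}.

The cone is the union of the inscribed balls centred on its axis. So $x$ lies in a ball of radius at least $c\|x\|$ contained in $\cC_a$, which gives \eqref{e:V2}.

The first part of \eqref{e:U} follows from \eqref{e:V1}, using $\|x\|\le1/\la$ for the lower bound. It shows that the region $V_a>a+\la^{-1/2}$ carries a vanishing share of $U$. Differentiating under the integral then gives the second part.
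\end{proof}

\paragraph{The domain.}
Fix constants $\rho_0,\gamma>0$, to be chosen later, and let
\[
 \rho(\la):=\rho_0\la^\gamma e^{-\la/(2d-2)}.
\]
For $m\ge m_0$, with $m_0$ large, put
\[
 \la_m:=\sqrt m,\qquad\Delta_m:=\la_m-\la_{m-1},\qquad s_m:=\rho(\la_m),\qquad\eta_m:=\la_m^{-1/2}.
\]
Let $\mu^{(m)}$ be the image of $\mu$ under rounding $a-\eta_m$ down to a multiple of $\eta_m$. It has at most $1/\eta_m$ atoms, all in $[a_1,\frac12-\eta_m]$. For each atom $a$ set
\[
 N_{m,a}:=\Big\lfloor\frac{a\Delta_m\mu^{(m)}\{a\}}{U(a,\la_m)}\Big\rfloor,\qquad
 \tilde\mu_m\{a\}:=\frac{N_{m,a}U(a,\la_m)}{a\Delta_m}.
\]
By \eqref{e:U}, the integer parts remove total mass at most $\la_m^Ce^{-a_1\la_m}$. So $\tilde\mu_m\to\mu$ weakly.

Let $A_0$ be the Minkowski sum of a ball and a horizontal $(d-1)$-dimensional disc. A \emph{spike} of type $(m,a)$ is a translate of $\cC_a$, cut off horizontally at slant length $s_m$. Attach $N_{m,a}$ such spikes by their bases to the flat underside of $A_0$. We require the balls about the base centres, each of radius twice the slant length, to be disjoint.

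There is room for this. With $N_m:=\sum_aN_{m,a}$, \eqref{e:U} gives
\[
 N_ms_m^{d-1}\le\la_m^Ce^{-\sqrt{\la_m}}.
\]
So the spikes of level $m$ fit, with the required spacing, on a $(d-1)$-cube of side $C(N_m^{1/(d-1)}+1)s_m$. These sides are summable. Place the cubes in a row near the centre of the flat side. By taking $m_0$ large, the length of the row, the added volume and the added boundary area can all be made as small as we wish.

Let $A$ be the union of $A_0$ and the spikes. All spikes have slope at most $\tau_{a_1}$, so $A$ is a Lipschitz domain. Its boundary is smooth near almost every point.

\begin{proposition}\label{p:spike}
Fix $\beta$, and evaluate $\Theta_0$ and $\Theta$ at $(\rho(\la),\la+\beta)$. As $\la\to\infty$,
\[
 I[\rho(\la),\la+\beta]=(1+o(1))\big(\Theta_0+\Theta|\partial A|\big)+\int e^{-a\beta}\mu(da)+o(1).
\]
\end{proposition}

\begin{proof}
Write $r:=\rho(\la)$ and $\la':=\la+\beta$. At each smooth boundary point $\delta_r=O(r)$, so Lemma \ref{l:layer}(iii) applies. It remains to show that the contribution of
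\[
 R:=\{x\in A:v_r(x)<\tfrac12-1/\la'\}
\]
tends to $\int e^{-a\beta}\mu(da)$. Since $A_0$ is a union of balls of fixed radius, $v_r\ge\frac12-Cr$ on $A_0$. So $R$ lies in the spikes.

Consider one spike of type $(m,a)$, with its tip placed at $o$. Let $Q$ be the contribution of its intersection with $R$. On the spike, $v_r(x)\ge V_a(x/r)$. By \eqref{e:V2}, only points with $\|x\|\le C\la r$ count towards $Q$. By the spacing, $A$ agrees with $\cC_a$ in $B_{s_m}(o)$.

Fix $\eps>0$. There is $\zeta\in(0,1)$ such that $s_m\ge(1+\zeta)r$ when $\la_m\le\la-\eps$, and $s_m\le(1-\zeta)r$ when $\la_m>\la+\eps$. Constants below may depend on $\zeta$.

\emph{Levels with $\la_m\le\la+\eps$.} Here $\frac12-a\ge c\la^{-1/2}$. By \eqref{e:V1}, the part of $\frac{\la'}\theta\int_{\cC_a\cap B_{C\la}(o)}\psi(\la'V_a(x))\,dx$ coming from points with $\|x\|>\zeta$ or $V_a(x)\ge\frac12-1/\la'$ is at most $\la^Ce^{-a\la-c\sqrt\la}$. By \eqref{e:U} this is $o(U(a,\la'))$. Hence, uniformly,
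\[
 Q\le(1+o(1))U(a,\la').
\]
If $\la_m\le\la-\eps$, then $v_r(x)=V_a(x/r)$ on $\cC_a\cap B_{\zeta r}(o)$. The same estimate then gives $Q=(1+o(1))U(a,\la')$.

\emph{Levels with $\la_m>\la+\eps$.} We claim that $v_r\ge a+c\eta_m$ on the spike. For $\|x\|\ge\zeta r/2$ this follows from \eqref{e:V1}. For $\|x\|<\zeta r/2$, write $\tau_a=\tan\vartheta$. The set
\[
 \big\{(u,h):\ \|u\|\le(1-\zeta/2)r\cos\vartheta,\ \ (1-\zeta)r\sin\vartheta\le h<\tau_a\|u\|\big\}
\]
lies in $A_0\cap B_r(x)\setminus\cC_a$ and has volume at least $c\tau_ar^d$. This proves the claim.

It follows that $Q\le\la^C(s_m/r)^de^{-a\la-c\eta_m\la}$. Also $N_{m,a}\le\la_m^Ce^{a\la_m}$, and $\frac d{2d-2}-a\ge\frac1{2d-2}$. So these levels contribute in total at most
\[
 \sum_{m:\,\la_m>\la}\la_m^C\exp\Big(-\frac{\la_m-\la}{2d-2}-\frac{c\la}{\sqrt{\la_m}}\Big).
\]
Splitting the sum at $\la_m=2\la$ shows that it tends to zero.

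Up to negligible errors, the contribution of $R$ therefore lies between the two sums
\[
 \sum_{m:\,\la_m\le\la\pm\eps}\Delta_m\int a\,\frac{U(a,\la+\beta)}{U(a,\la_m)}\,\tilde\mu_m(da).
\]
Put $y=\la-\la_m$. By \eqref{e:U}, the ratio is $e^{-a(y+\beta)}+o(1)$ uniformly for bounded $y$, and it is at most $Ce^{-a_1y/2}$ throughout. Since $\Delta_m\to0$, these Riemann sums converge to
\[
 \int\!\!\int_{\mp\eps}^\infty ae^{-a(y+\beta)}\,dy\,\mu(da)=\int e^{-a(\beta\mp\eps)}\mu(da).
\]
Let $\eps\downarrow0$.
\end{proof}

\paragraph{Choice of parameters.}
Let $F$ be as in \eqref{e:F}, other than the laws already realised by the disc.

If $b=0$, take $\gamma=k$, with any $\rho_0$ and $A_0$. Then $\Theta_0$ and $\Theta$ tend to zero.

If $b>0$, then $d=2$ and $k\le2$. Take $\gamma=k/2$ and $\rho_0=(\pi b)^{-1/2}$, so that $\Theta_0\to|A|be^{-\beta}$. For $k=1$ we have $\Theta\to0$, and we choose $A_0$ so that $|A|=1$.

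For $k=2$ we have $\Theta\to\frac14\sqrt{\pi b}\,e^{-\beta/2}$. Build the spikes from the restriction of $\mu$ to $(0,1/2)$, and choose $A_0$ so that
\[
 |A|=1,\qquad|\partial A|=4\mu\{1/2\}/\sqrt{\pi b}>2\sqrt\pi .
\]
This is possible. The spikes add arbitrarily small amounts of area and length, which do not depend on $A_0$. And $A_0$ can be given any area $S$ and perimeter $P$ with $P^2>4\pi S$, its flat sides then having length $\frac12\sqrt{P^2-4\pi S}$.

In every case, $I[\rho(\la),\la+\beta]\to-\log F(\beta)$. Define $\alpha_n\to\infty$ by $n\theta\rho(\alpha_n)^d/|A|=\alpha_n$. If $n\theta r^d/|A|=\alpha_n+\beta$, then $r/\rho(\alpha_n)\to1$, so $r=\rho(\la)$ with $\la=\alpha_n+o(1)$. The function $\log I[r,\cdot]$ is 2-Lipschitz on $[1,\infty)$. Hence
\[
 I_n(r)=I[\rho(\la),\la+\beta+o(1)]\to-\log F(\beta).
\]
Theorem \ref{t:gen}(i) completes the proof of part (i). \qed

\subsection{Proof of part (ii)}

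We alternate between two dense classes of bodies, in the manner of Gruber's irregularity arguments \cite{Gru}. Fix an intersection of two half-spaces through $o$ with aperture $1/(4d)$. Let $\mathcal K$ be the set of convex bodies that contain $o$ and lie in this wedge, with the Hausdorff metric.

The first class consists of the bodies $\operatorname{conv}(K\cup\{o\})$ in $\mathcal K$ with $K$ a convex union of balls of a common radius. It is dense: take for $K$ the union of all balls of a small radius contained in a given body. In a body of this class, each point $z$ lies in an inscribed ball of radius at least $c\|z\|$. So $0\le\delta_r(z)\le Cr/\|z\|$ on the boundary. The integrand of $J(r)$ thus tends to 1 uniformly on $\|z\|>r\log^2r$. The rest adds at most $C(r\log^2r)^{d-1}\Lambda(r)^{1-c}\to0$. By Theorem \ref{t:crit}, the standard law holds.

The second class consists of the polytopes in $\mathcal K$ with a $(d-2)$-face in the ridge of the wedge. It is dense too: take the convex hull of a fine finite subset of a given body and a small $(d-2)$-cube about $o$ in the ridge. For these polytopes $q\ge4d(d-2)\ge4d$, so every $\ph\in\Phi$ has $a_\ph=D_\ph/q\le1/4$.

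Choose bodies $A_j$ inductively, from the first class for odd $j$ and from the second for even $j$. Having chosen $A_j$, take $n_j>n_{j-1}$ so large that two things hold for samples in $A_j$. First, the centred law of $Z_{n_j}$ is within $1/j$ of its limit in Kolmogorov distance. Second, $Z_{n_j}/\log n_j$ is within $1/j$ of its limit with probability at least $1-1/j$. Choose all later bodies so close to $A_j$ that they converge to a convex body $A$ with $n_j|A\triangle A_j|\le1/j$.

The samples with parameter $n_j$ in $A$ and in $A_j$ can be coupled to agree with probability tending to 1. When they agree, the two values of $Z_{n_j}$ differ by $O(1/j)$. So in $A$, the ratio $Z_{n_j}/\log n_j$ tends in probability to $2-2/d$ along odd $j$, and exceeds 3 with high probability along even $j$.

Suppose $Z_n-\alpha_n$ had a weak limit in $A$. By Theorem \ref{t:gen}(ii), its distribution function would be $e^{-G}$ with $G$ continuous, finite and positive. It would also be the limit of suitable translates of the limit laws of the $A_j$. Odd $j$ would give $G(\beta+1)=e^{-1/2}G(\beta)$, and even $j$ would give $G(\beta+1)\ge e^{-1/4}G(\beta)$. These are incompatible. \qed

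\end{document}
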